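# Blind robots cannot solve all mazes in ℤ⁴, but can solve all mazes in an orthant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a finite symmetric set S ⊂ ℤ^d∖{0} of *moves*. Unless stated otherwise, S = {±e₁, …, ±e_d}. A *maze* is a connected graph with vertices in ℤ^d and edges of the form {x, x+s}, s ∈ S, with two marked vertices, the *origin* and the *destination*. An *algorithm* is an infinite sequence w₁w₂… of moves.

A robot starts at the origin. At time t it goes from x to x+w_t if that edge is present, and otherwise stays at x. It receives no feedback. The algorithm *solves* the maze if the robot ever visits the destination.

In 2011 Leader and Spink asked whether one algorithm solves every maze in ℤ² (see [4]). The question makes sense in every dimension, and for any region of the lattice.

### Previous results

Every countable family of mazes can be solved by treating its members in turn [4]. Finite mazes are studied in [1, 6, 7]. In particular, a sequence containing every finite word solves all finite grid mazes [7].

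The best result I know on the infinite problem is due to David and Tiba [4]. They construct one algorithm for all mazes obtained from ℤ² by deleting arbitrarily many horizontal edges and finitely many vertical edges, the latter in consecutive columns.

They also observe that no algorithm works for all abstract edge-coloured graphs, since the path spelled by the algorithm defeats it. That path usually intersects itself when drawn in a lattice. To my knowledge, the question was undecided for every ℤ^d with d ≥ 2, and also for the quadrant ℕ².

### New results

The first theorem settles the problem in all dimensions d ≥ 4.

**Theorem 1.** *For d ≥ 4, no algorithm solves all mazes in ℤ^d. More precisely, there is an absolute constant h < 10¹² such that every algorithm fails on some maze that is a tree, lies in ℤ³ × {1, …, h}, and has its destination within graph distance h of its origin.*

The answer is also negative in ℤ² if the robot may jump.

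**Theorem 2.** *Let L ≥ 10¹⁴ and S = {±ae₁, ±ae₂ : 1 ≤ a ≤ L} ⊂ ℤ². Every algorithm fails on some maze that is a path whose destination is adjacent to its origin.*

In the setting of Theorem 2 every maze is recurrent, so a uniformly random algorithm solves any given maze almost surely.

In the other direction, the answer is positive in every dimension for mazes confined to a convex set without lines.

**Theorem 3.** *For every d and S, a single algorithm solves every maze that lies in some closed convex subset of ℝ^d containing no line. In particular, one algorithm solves all mazes in the quadrant ℕ², and one solves all mazes in the orthant ℕ^d.*

Theorem 3 places no restriction on which edges inside the region are deleted.

**These results do not decide the cases of all of ℤ² or ℤ³ with unit moves.** In particular, the original planar question remains open.

### Method

An algorithm that solves all mazes is an analogue of the *deterministic chaos game* for an iterated function system. Barrientos, Ghane, Malicet and Sarizadeh [3, §§3.2–3.3] showed that this game can fail even when a random sequence succeeds from each starting point. Their idea is to fix the driving sequence, pull a safe set *backwards* through each finite prefix, and obtain a bad starting point by compactness.

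We build bad mazes in the same way (§2). The new difficulty is that the result must fit in the lattice without self-intersections. We resolve this by a multiscale use of the Lovász local lemma (§§3–4).

Theorem 3 uses the reduction to finite words found in [3] and [4], together with a new lemma for steering one robot while keeping others below a ceiling (§5).

Throughout, ‖·‖ is the sup norm and [h] = {1, …, h}. Constants are not optimised.

## 2. Following an algorithm backwards

Let S₀ ⊂ ℤ^b be a set of moves and let h ≥ 1. We build mazes in ℤ^b × [h] using the *horizontal* moves (s,0), s ∈ S₀, and the *vertical* moves (0,±1). We identify (s,0) with s. If h = 1, we identify the board with ℤ^b and use no vertical moves.

Fix an algorithm w. It may contain other moves, which will be blocked everywhere in our mazes.

Put z₀ = 1. Let z_t be the position at time t of a robot in the path [h] that obeys only the vertical instructions. If w_t ∈ S₀, give the time t the *label* ({w_t, −w_t}, z_t). Other times t ≥ 0 have no label.

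For negative t, assign fictitious values w_t ∈ S₀ and z_t ∈ [h] so that every possible label occurs at infinitely many negative times.

A *T-chain* is a sequence of labelled times t₀ < 0 < t₁ < … < t_m ≤ T, with m ≥ 0, such that, putting t_{m+1} = T+1:

* **(C1)** For 0 ≤ a ≤ m, the label of t_a does not occur strictly between t_a and t_{a+1}.
* **(C2)** The walk in ℤ^b with steps w_{t₀}, …, w_{t_m} visits no point twice.

**Lemma 4.** *If a T-chain exists for every T, then w fails on a maze in ℤ^b × [h] that is a tree and has its destination within distance h of its origin. If h = 1, this maze is a path.*

*Proof.* Given a T-chain, define p₋₁, p₀, …, p_m by p₀ = 0 and p_a − p_{a−1} = w_{t_a}. These points are distinct by (C2).

Let G_T consist of the vertical paths {p_a} × [h], called *columns*, together with the following *rungs*: for 0 ≤ a ≤ m, rung a joins columns a−1 and a at height z_{t_a}. This graph is a tree. The origin is (0,1), and the destination is the end of rung 0 in column −1.

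All columns have the same vertical edges, so the robot has height z_t at every time t ≥ 0. We claim that

> if t ≥ 0 and t_a ≤ t < t_{a+1}, then at time t the robot is in a column of index at least a.

This holds at t = 0. We proceed by induction on t.

Suppose t_a < t < t_{a+1}. The index can drop below a only through rung a. That requires t to have the same label as t_a, which (C1) forbids.

Suppose t = t_{a+1} ≤ T. At time t−1 the index is at least a. There are three cases.

* If the index is a, the robot crosses rung a+1.
* If it is a+1, it cannot decrease, because that would require the move −w_t.
* If it is at least a+2, it remains at least a+1.

This proves the claim. Hence the robot avoids the destination of G_T up to time T.

The path from origin to destination has length at most h, so there are only finitely many possibilities for it. Pass to a subsequence T → ∞ along which this path is constant and each possible edge is eventually present or eventually absent. Let G be the component of the origin in the limit graph.

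Then G is a tree containing that path, and it has maximum degree at most 2 if h = 1. The first t steps of the robot depend on only finitely many edges. So in G the robot never visits the destination. ∎

### Constructing chains

Let i(j) ∈ [b] be congruent to j modulo b. Suppose that for each i ∈ [b] we have a set 𝓛_i of 2K labels whose moves are parallel to e_i.

Put s₀ = T+1. For j = 1, 2, …, take the last occurrence strictly before s_{j−1} of each label in 𝓛_{i(j)}. Among these 2K times, choose K at which the moves point the same way. Call this set A_j, and write the common direction as −ε_j e_{i(j)} with ε_j = ±1. Put s_j = min A_j, so that A_j ⊂ [s_j, s_{j−1}).

Stop at an index j = bN for which s_j < 0.

Now choose **any** subsets B_j ⊂ A_j with s_j ∈ B_j. Read the chosen times in decreasing order, taking the step −w_t at time t. We call the result the *backward walk*. Its j-th *leg* consists of |B_j| steps in direction ε_j e_{i(j)}.

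**Lemma 5.** *If the backward walk visits no point twice, then a T-chain exists.*

*Proof.* Let t ∈ B_j. Its label does not occur in (t, s_{j−1}), and s_{j−1} is either a chosen time or T+1. This gives (C1) for the chosen times in increasing order. Reversing the backward walk gives (C2). Finally, discard all negative chosen times except the last. ∎

The signs ε_j are dictated by the algorithm, but **they do not depend on the sets B_j**. We may therefore choose the B_j knowing all the signs.

## 3. A spreading lemma

We use the symmetric Lovász local lemma [5; 2, Chapter 5]. Suppose each of finitely many events has probability at most p and is mutually independent of all but at most Δ of the others. If ep(Δ+1) ≤ 1, then with positive probability none of the events occurs.

A *square of side r* means a set [a, a+r) × [a′, a′+r). Put **M = 2²³**.

**Lemma 6.** *For any V₀, …, V_N ∈ ℝ² there are Y₀, …, Y_N ∈ ℝ² with ‖Y_n − Y_{n−1}‖ ≤ 1 such that every square of side 1 contains V_n + Y_n for at most M indices n.*

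*Proof.* Let λ = 2¹¹ and m_j = M(4λ)^j. Call a sequence *j-spread* if every square of side λ^j contains at most m_j of its terms, counted with multiplicity. A finite sequence is j-spread for all large j.

Since Σ_{j≥0} 2^{−j−1} = 1, it suffices to prove the following statement and apply it for decreasing values of j.

> If (X_n) is (j+1)-spread, there is (Y_n) with ‖Y_n − Y_{n−1}‖ ≤ 2^{−j−1} such that (X_n + Y_n) is j-spread.

Put r = λ^j, R = λr and τ = 2^{j+1}R. Let U₀, U₁, … be independent and uniform in [0,R]². Set Y_{iτ} = U_i and interpolate linearly. The increments of Y have norm at most R/τ = 2^{−j−1}.

Tile the plane by a grid of squares of side r. For a tile Q, let E_Q be the event that Q contains X_n + Y_n for more than m_j/4 indices. Every square of side r is covered by four tiles, so it suffices to avoid all the events E_Q.

*Probability of E_Q.* Call n a *candidate* for Q if X_n + [0,R]² meets Q. The corresponding points X_n lie in a square of side 2R, so Q has at most 4m_{j+1} candidates. Only finitely many tiles have any candidates.

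Each Y_n is a convex combination of two of the U_i, one of which has coefficient at least 1/2. Conditioning on the other gives

P(X_n + Y_n ∈ Q) ≤ r²/(R/2)² = 4/λ².

The expected number of terms in Q is therefore at most 16m_{j+1}/λ² = m_j/32.

Split the indices into blocks [iτ, (i+1)τ). Let Z be the number of terms in Q coming from blocks of one fixed parity. Such blocks use disjoint pairs of the variables U_i, so Z is a sum of independent variables with values in [0,τ].

Since e^u ≤ 1+2u on [0,1], we have

𝔼 e^{Z/τ} ≤ exp(2𝔼Z/τ) ≤ exp(m_j/(16τ)).

Markov's inequality gives

P(Z > m_j/8) ≤ exp(−m_j/(16τ)) = exp(−2^{j+7}).

Adding over the two parities, P(E_Q) ≤ p := 2exp(−2^{j+7}).

*Dependence.* The event E_Q is determined by the variables U_i used by its candidates, of which there are at most 8m_{j+1}. Each U_i is used by at most 2τ indices. Each index is a candidate for at most (λ+1)² tiles. So we may take

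Δ+1 ≤ 16 m_{j+1} τ (λ+1)² ≤ 2^{75+25j}.

Then ep(Δ+1) ≤ 2^{78+25j} exp(−2^{j+7}) < 1 for every j ≥ 0, and the local lemma applies. ∎

We write coordinates as superscripts.

**Corollary 7.** *Let b ≥ 2 and ε₁, …, ε_{bN} ∈ {±1}. There are X₀, …, X_N ∈ ℤ^b, with no point occurring more than M times, such that*

ε_{b(n−1)+i} (X_n^i − X_{n−1}^i) ∈ {2,3,4}  *for all n ∈ [N] and i ∈ [b].*

*Proof.* Define V₀ = 0 and V_n^i − V_{n−1}^i = 3ε_{b(n−1)+i}. Apply Lemma 6 to the first two coordinates, and let the other coordinates of Y_n be zero.

Put X_n = V_n + ⌊Y_n⌋, rounding coordinatewise. Each coordinate of ⌊Y_n⌋ − ⌊Y_{n−1}⌋ lies in {−1,0,1}, which gives the required increments. Indices with the same X_n correspond to points in the same unit square, which gives the multiplicity bound. ∎

## 4. The negative results

### 4.1 Proof of Theorem 1

Put q = 21³M and K = 5q.

**Proposition 8.** *For any signs ε₁, …, ε_{3N} there are lengths ℓ_j ∈ [K] such that the walk in ℤ³ whose j-th leg consists of ℓ_j unit steps in direction ε_j e_{i(j)} visits no point twice.*

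*Proof.* Take X₀, …, X_N from Corollary 7 with b = 3. For each n, fewer than q other indices n′ satisfy ‖X_n − X_{n′}‖ ≤ 10. So we can greedily choose colours c_n ∈ {0, …, q−1} with c_n ≠ c_{n′} for every such pair. Put

P_n = qX_n + (c_n, c_n, c_n).

In *round n*, walk from P_{n−1} to P_n by changing the first coordinate, then the second, then the third. Each of these legs has the prescribed sign and length strictly between q and 5q. Every point of round n is at distance less than 5q from both P_{n−1} and P_n.

Along a leg, two of the three coordinates are constant. In round n, a constant i-th coordinate has the value P_a^i for a specific index a ∈ {n−1, n}. A given pair (i,a) arises in this way only for the legs numbered 3(a−1)+i+1 and 3(a−1)+i+2, when these exist.

Suppose two distinct legs meet. Some coordinate i is constant on both, with values P_a^i and P_{a′}^i. These values are equal, so reduction modulo q gives c_a = c_{a′}.

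Also ‖P_a − P_{a′}‖ < 10q, which implies ‖X_a − X_{a′}‖ ≤ 10. By the choice of colours, a = a′. The two legs are therefore consecutive. Consecutive legs are perpendicular and share only their common endpoint. ∎

Now let w be an algorithm in ℤ^d with d ≥ 4. Apply §2 with b = 3, S₀ = {±e₁, ±e₂, ±e₃}, vertical moves ±e₄, and h = 2K < 10¹². Take

𝓛_i = { ({e_i, −e_i}, z) : z ∈ [h] }.

For each T, the construction in §2 supplies sets A_j of size K and signs ε_j. Take the lengths ℓ_j from Proposition 8, and let B_j consist of the ℓ_j smallest elements of A_j. The backward walk then visits no point twice. Lemmas 5 and 4 prove Theorem 1. ∎

### 4.2 Proof of Theorem 2

In this subsection put

F = 86·21²M + 1,  K = 20F + 1,  k = 2K.

Then 2k < 10¹⁴ ≤ L. Apply §2 with b = 2, h = 1 and S₀ = S. Let 𝓛_i consist of the labels of the moves ±ae_i with k < a ≤ 2k.

Fix T, and obtain the sets A_j and signs ε_j. The K times in A_j give jumps of distinct lengths, all in (k, 2k].

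In the backward walk, leg j must end with the jump belonging to s_j, which we call *compulsory*. Split the other 20F times of A_j, in decreasing order, into 20 groups of size F. The g-th *optional* jump of the leg will be chosen from the g-th group. This ensures that the jumps occur in the required time order.

Take X₀, …, X_N from Corollary 7 with b = 2, and put P_n = 4kX_n. Start the backward walk at P₀. Round n consists of legs 2n−1 and 2n. In the leg of round n parallel to e_i, make optional jumps until the i-th coordinate first reaches or passes P_n^i. Then make the compulsory jump.

Whichever optional jumps are chosen, the following hold by induction over the legs.

* Each leg starts short of its target coordinate by an amount in (4k, 20k).
* It uses between 1 and 20 optional jumps.
* It ends less than 4k beyond its target coordinate.

Consequently round n visits at most 43 points, including its starting point, and all are within 20k of P_n.

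We choose each optional jump so that its landing point x is unvisited, and so that x plus the compulsory jump of this leg is also unvisited. We check that this is possible.

For every option, both points are within 20k of P_n. A visited point in that region belongs to a round n′ with ‖P_{n′} − P_n‖ ≤ 40k, that is, ‖X_{n′} − X_n‖ ≤ 10. There are at most 21²M such rounds, and so at most 43·21²M such points. Each point excludes at most two options, because the jump lengths are distinct. Fewer than F options are excluded, so one remains.

Every jump of the resulting walk lands at a new point. Lemmas 5 and 4 prove Theorem 2. ∎

## 5. The positive result

Fix a homomorphism φ: ℤ^d → ℤ. Consider finitely many robots, each in its own graph, all obeying the same instructions.

For a robot that starts at v, the *height* of a vertex x of its graph is φ(x) − φ(v). Thus every robot starts at height 0. A finite word is *D-safe* if no robot exceeds height D while executing it.

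**Lemma 9 (steering).** *Let D ≥ 0 be an integer and let r be one of the robots. Let C be the component of its starting vertex in the subgraph induced by the vertices of height at most D.*

**(a)** *If C contains a vertex of negative height, there is a D-safe word after which r has negative height and every robot has height at most 0.*

**(b)** *Otherwise, for every x ∈ C there is a D-safe word after which r is at x and no robot is higher than r.*

*Proof.* We use strong induction on D, for all finite families of robots at once. When we apply the induction hypothesis partway through a word, we regard the current positions as starting positions. Its conclusions then bound each robot's *change* in height.

Call a word as in (a) a *descent*. Call x ∈ C *attained* if its height is nonnegative and there is a word as in (b) for x. It suffices to show:

> If no descent exists, then every vertex of C is attained.

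This gives (a) by contraposition. It also gives (b), because in that case no descent can exist.

Assume that no descent exists. The starting vertex is attained. Let x be attained and let y = x+s be a neighbour of x in C. We show that y is attained. First execute a word that attains x, followed by s.

If φ(s) ≥ 0, then r gains φ(s) in height and every other robot gains at most φ(s). So y is attained.

Suppose φ(s) < 0. Then the move s raises no robot, and y has height at most D−1. Let C′ be the component of y among the vertices of height at most D−1. We will extend the word, keeping it D-safe and keeping r in C′.

At any stage let β be the greatest current height of a robot. Since the word so far is not a descent, we have β ≥ 0, and β > 0 whenever r is below height β. Repeat the following operations for as long as one applies.

1. **Robot r is below height β.** Choose a robot r′ at height β. Its own past trajectory joins it to a vertex of height 0 < β through vertices of height at most D. Apply (a) to r′ with parameter D−β, which lies in [0, D−1].

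   During the resulting word every robot stays at height at most D. Robot r stays at height at most (β−1)+(D−β) = D−1, so it remains in C′.

2. **Robot r is at height β, and C′ has a lower vertex.** Apply (a) to r with parameter D−1−β, which lies in [0, D−1]. The relevant component is exactly C′.

   Every robot stays at height at most D−1, so r remains in C′.

Each operation ends with no robot higher than it was before, and strictly lowers a robot of height β. Thus either β decreases or the number of robots at height β decreases. Since β ≥ 0, the process stops.

When it stops, r is a highest robot and is at a lowest vertex of C′. Apply (b) with parameter D−1−β to bring r to y. This keeps the whole word D-safe. No robot gains more height than r, so r is still a highest robot. The height of y is at least β ≥ 0. Hence y is attained.

Since C is connected, all its vertices are attained. ∎

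For a graph G, write G_{≤c} for the subgraph induced by the vertices with φ ≤ c.

**Proposition 10.** *Let Ω ⊂ ℤ^d be such that Ω ∩ {φ ≤ c} is finite for every c. For each integer c there is a finite word W with the following property. If G is the graph of a maze in Ω, and x, y lie in the same component of G_{≤c}, then a robot executing W from x visits y.*

*Proof.* Let Ω′ be the finite set Ω ∩ {φ ≤ c + max_{s∈S} φ(s)}. There are finitely many triples (H,x,y) in which H is a graph with vertices in Ω′ and edges given by moves in S, and x, y lie in one component of H_{≤c}.

For each triple, create a robot in H starting at x with target y. We build W so that each robot reaches its target before leaving {φ ≤ c}.

Among the remaining robots, choose one, r, whose current position has the greatest value of φ. Call this value β. Apply Lemma 9 to the remaining robots from their current positions, with D = c−β. A D-safe word keeps all of them in {φ ≤ c}, and hence in their original components of that region.

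In case (a), append the descent. In case (b), append a word that takes r to its target, and discard r.

Each descent strictly decreases the sum of the φ-values of the remaining robots. This sum is bounded below, because Ω′ is finite. So after finitely many steps every robot has been discarded. Let W be the word obtained.

Given G, x and y, let H be the subgraph of G induced on Ω′. Every edge of G at a vertex with φ ≤ c belongs to H. The trajectories from x in G and in H therefore agree until y is reached. ∎

### Proof of Theorem 3

For a homomorphism φ: ℤ^d → ℤ and A ∈ ℕ, put

Ω(φ,A) = { x ∈ ℤ^d : ‖x‖ ≤ φ(x) + A }.

There are countably many such sets, and each satisfies the hypothesis of Proposition 10.

We first check that the lattice points of any closed convex set V containing no line lie in one of these sets. The recession cone of V is closed and contains no line, so some linear functional is positive on all its unit vectors. These vectors form a compact set. After a small perturbation and a rescaling, we obtain a functional φ with integer coefficients that is at least 2 on all of them.

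If ‖x‖ − φ(x) were unbounded above on V, some limit of vectors x/‖x‖ with ‖x‖ → ∞ would be a unit vector of the recession cone with φ ≤ 1. This is impossible. So V ∩ ℤ^d ⊂ Ω(φ,A) for some A.

Now enumerate all triples (φ,A,P), where P is a finite path with steps in S. The *class* of such a triple consists of the mazes in Ω(φ,A) that contain P as a path from origin to destination. Every maze in the theorem belongs to some class.

We construct the algorithm by treating the classes in order. Suppose the finite word u has been constructed and the next triple is (φ,A,P). Choose an integer c such that φ ≤ c on P and on every lattice point within |u| moves of the first vertex of P.

In every maze G of this class, the robot's position after u lies in the same component of G_{≤c} as the destination. Append the word W from Proposition 10. Then uW solves the whole class.

Continuing through the enumeration gives the required algorithm. ∎
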